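\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\textup{P}}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Hyperbolic nets with prescribed layout]{Approximation of negatively curved surfaces\\ by hyperbolic nets with prescribed layout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperbolic net is a $C^1$-surface glued from pieces of doubly ruled quadrics, one for each face of a quadrilateral mesh with straight edges. We determine which quadrilateral layouts of a negatively curved surface are limits of such nets. The surface may have any topology and may contain monkey saddles. The only condition is that the coordinate directions of the layout be homotopic to the asymptotic directions. In particular, the layout need not follow asymptotic lines, although it is forced to if the edge lengths are controlled and the Gaussian curvature of the nets converges. It follows that every compact negatively curved surface in $\R^3$, and every closed orientable minimal surface of positive genus in $S^3$, is a limit of hyperbolic nets. The proof combines corrugations with an implicit function theorem whose constants do not depend on the size of the net.
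\end{abstract}

\maketitle

\section{Introduction}

The discrete counterparts of asymptotic line parametrizations are the quadrilateral nets with planar vertex stars, called A-nets \cite{Sa,BS}. Huhnen-Venedey and R\"orig \cite{HR} found that the faces of a simply connected, generic, equi-twisted A-net can be filled with hyperboloid patches that are tangent along all edges. They called the resulting surfaces \emph{hyperbolic nets} and proposed them both as a discretization of negatively curved surfaces and as a tool for architectural geometry. Transformations of hyperbolic nets were studied in \cite{HS}. Under the name of lattice Lie quadrics, their hyperboloids have become a basic ingredient of discrete projective differential geometry \cite{SS,MS}.

This theory starts from a given A-net. For a discretization, and for a designer, the decisive question goes in the other direction: given a smooth surface with a quadrilateral layout on it, is there a hyperbolic net nearby that follows the layout?

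For an asymptotic line parametrization of a rectangle, approximating A-nets are obtained by solving a Goursat problem \cite{BMS,BS}. This method does not control what happens around a closed curve, and there one meets two difficulties. Smooth asymptotic lines may spiral or be dense, whereas the lines of a finite net close up or reach the boundary. Moreover, both the A-net and its hyperboloids have to satisfy closing conditions exactly. Shi, Wang and Pottmann \cite{SWP} approximate surfaces by numerical optimization and point to the topology of the surface as the limit of their approach. If only hyperbolic paraboloids are admitted, there are even local restrictions, since the nets are then discrete affine minimal surfaces \cite{KP}.

The present article answers the question. Neither difficulty is an obstruction, and the layout does not even have to be close to the asymptotic lines. Only a homotopy condition remains, so that hyperbolic nets satisfy an $h$-principle in the sense of Gromov \cite{Gr}.

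Several tools are borrowed. Our description of hyperbolic nets is a form of the discrete Lelieuvre representation, whose relation to tangent hyperboloids is known \cite{HS,VC}. The use of successive corrugations follows Nash \cite{Na}. Linearizing at a suitably perturbed solution, when the trivial solution is degenerate, is the idea of Coron's return method \cite{Co}.

\paragraph{Structure of the article and main results.}
Section~\ref{sec:layouts} introduces layouts and describes hyperbolic nets by three equations per edge. Section~\ref{sec:almost} is an intermediate step about smooth surfaces: a layout that satisfies the homotopy condition becomes almost asymptotic after a small change of the surface and of its parametrization. In Section~\ref{sec:nets} we solve the edge equations near an almost asymptotic map. The main result is Theorem~\ref{thm:main}. It says that a layout is a limit of hyperbolic nets, together with its tangent planes, if and only if its coordinate directions are homotopic to the asymptotic directions. Embedded surfaces are approximated by embedded nets. In the absence of flat points, the shapes and curvatures of the patches stay bounded. Theorem~\ref{thm:rigid} then characterizes asymptotic line parametrizations by the convergence of the Gaussian curvature, and Corollary~\ref{cor:surfaces} gives the applications to unparametrized surfaces. We do not estimate how fine the nets have to be, and we do not treat flat points more degenerate than monkey saddles. The appendix contains a packing argument.

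\section{Layouts and weighted contact elements}
\label{sec:layouts}

\subsection{Layouts}

We work in $\RP^3$ with its round metric. Everything applies without change to the double cover $S^3$, and to $\R^3$ regarded as an affine chart. The second fundamental form $\II$ takes values in the normal line bundle, and $K$ denotes the product of the principal curvatures. The sign of $K$ is projectively invariant. A \emph{hyperboloid} is a non-degenerate doubly ruled quadric, and a \emph{hyperboloid patch} is a quadrilateral piece of it bounded by two rulings from each regulus.

\begin{definition}[Hyperbolic net]
A \emph{hyperbolic net} on a quad-graph is a continuous map of the underlying surface that takes each face diffeomorphically to a hyperboloid patch and is locally a homeomorphism onto a $C^1$-surface.
\end{definition}

The edges at a vertex lie in the tangent plane, so the vertices form an A-net. In contrast to \cite{HR}, we allow consecutive edges to be collinear.

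A \emph{monkey saddle of order} $k\ge3$ is a point near which a smooth surface is, in suitable affine coordinates, a graph
\[
Z=\operatorname{Im}(X+iY)^k+O(|X+iY|^{k+1}).
\]
Every flat point of a minimal surface that is not totally geodesic has this form.

\begin{definition}[Layout]
Let $S$ be a compact surface glued from finitely many unit squares, called \emph{tiles}. Suppose that interior vertices have even degree at least four, and that at most three corners meet at each boundary vertex. Interior vertices of degree $2k>4$ are \emph{singular}. A \emph{layout} is a map $f:S\to\RP^3$ such that
\begin{enumerate}[i)]
\item away from the singular vertices, $f$ is a smooth immersion with $K<0$;
\item near a singular vertex of degree $2k$, it is a homeomorphism onto a smooth surface that takes the vertex to a monkey saddle of order $k$.
\end{enumerate}
\end{definition}

We write $(u,v)$ for the flat coordinates of the tiles and $S_N$ for the quad-graph obtained by dividing each tile into $N^2$ faces. When needed, $f$ is extended slightly beyond the boundary.

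\begin{definition}[Compatible layout]
A layout is \emph{compatible} if, away from the singular vertices, $\II_f$ is homotopic through indefinite forms to a nowhere vanishing multiple of $du\,dv$.
\end{definition}

To an indefinite form $b=b_{11}du^2+2b_{12}du\,dv+b_{22}dv^2$ we assign the angle
\[
\vartheta(b)=\arg\bigl(2b_{12}+i(b_{11}-b_{22})\bigr)\in\R/\pi\Z .
\]
It depends on the coordinates only through their orientation, which determines its sign. A layout is compatible if and only if $\vartheta(\II_f)$ has a continuous real \emph{lift} obeying the same sign rule. Indeed, lifts persist under homotopies. Conversely, given a lift, one scales the trace of $b$ to zero and rotates the traceless part back through the lifted angle. In particular, every layout of a disc without singular vertices is compatible.

\subsection{Weighted contact elements}

A \emph{frame} is an affine chart of $\RP^3$ with coordinates $(X,Y,Z)$. At each of its points, a negatively curved graph $Z=U(X,Y)$ determines the \emph{weighted contact element}, or \emph{element} for short,
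\[
(X,Y,Z,P,Q,\sigma),\qquad (P,Q)=\nabla U,\qquad \sigma=\sqrt{-\det\nabla^2U}.
\]
A projective transformation pulls back the Hessian and multiplies it by a factor, and both operations depend only on $(X,Y,Z,P,Q)$. Hence it acts smoothly on elements, as long as points stay finite and planes stay non-vertical. For two elements, $\Delta$ denotes differences and a bar denotes arithmetic means.

\begin{lemma}\label{lem:edge}
Two elements with distinct $(X,Y)$ belong to a hyperboloid that contains the segment between them and is a graph along it if and only if
\begin{equation}\label{eq:edge}
\Delta Z=\bar P\Delta X+\bar Q\Delta Y,\qquad
(\Delta P,\Delta Q)=\pm\sqrt{\sigma\sigma'}\,(-\Delta Y,\Delta X),
\end{equation}
where $\sigma,\sigma'$ are their weights. The elements determine the tangent planes along the segment. The two reguli of a hyperboloid give opposite signs.
\end{lemma}

\begin{proof}
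Parametrize the segment affinely by $t\in[0,1]$. Since $U$ is affine along it, $\nabla U\cdot(\Delta X,\Delta Y)=\Delta Z$, and therefore
\[
\nabla U(t)=\nabla U(0)+\mu(t)(-\Delta Y,\Delta X)
\]
for some function $\mu$. Differentiation gives $|\mu'|=\sqrt{-\det\nabla^2U}$. By symmetry of the Hessian, $\mu'$ has opposite signs for the two rulings through a point. Along a ruling, the tangent plane depends projectively on the point. So $\mu(t)=at/(1+ct)$ with $c>-1$, and $\mu(1)^2=\mu'(0)\mu'(1)$. This proves \eqref{eq:edge} and shows that the elements determine $\mu$.

Conversely, choose affine coordinates in which the segment is $[0,1]$ on the $X$-axis and the first plane is $Z=0$. Then $Z=Y\mu(X)$ is the required hyperboloid.
\end{proof}

Elements that satisfy \eqref{eq:edge} are called \emph{joined}. The \emph{standard net} consists of the elements of $Z=XY$ over $\Z^2$. By Lemma~\ref{lem:edge}, for pairs close to an edge of the standard net, being joined is invariant under projective transformations close to the identity.

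\begin{lemma}\label{lem:face}
Four elements close to a face of the standard net are joined cyclically if and only if they belong to one hyperboloid through the four edges. These quadruples form a manifold of dimension $13$, and the hyperboloid depends smoothly on the quadruple.
\end{lemma}

\begin{proof}
If the elements are joined, each of their planes is spanned by two edges. Take the four points as a projective basis. The hyperboloids through the edges form the pencil $x_0x_2=\lambda x_1x_3$, and all of them have these tangent planes. Their weight at the first point is proportional to $|\lambda|$, so exactly one of them close to $Z=XY$ has the given weight there. Since the points and planes determine $\sigma\sigma'$ in \eqref{eq:edge}, it has the given weights at the other points too. The converse is Lemma~\ref{lem:edge}. The four points and one weight are free parameters.
\end{proof}

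Thus a field of elements that is locally close to the standard net, and is joined along all edges, defines a hyperbolic net. Lemma~\ref{lem:face} provides the patches, and Lemma~\ref{lem:edge} shows that they are tangent.

\paragraph{The edge equations.}
Near the standard element over $(m,n)$ we use the coordinates $\phi=(\xi,\eta,\zeta,p,q,w)$ given by
\begin{gather*}
X=m+\xi,\qquad Y=n+\eta,\qquad Z=XY+\zeta,\\
P=Y+p,\qquad Q=X+q,\qquad \sigma=e^w .
\end{gather*}
On a horizontal edge, \eqref{eq:edge} is equivalent to $E=0$ and $H=0$, where
\begin{equation}\label{eq:EH}
\begin{aligned}
E&=\bigl(\Delta\zeta-\bar p\,(1+\Delta\xi)-\bar q\,\Delta\eta,\ \ \Delta q-(e^{\bar w}-1)(1+\Delta\xi)\bigr),\\
H&=\Delta p+(1+e^{\bar w})\Delta\eta .
\end{aligned}
\end{equation}
On a vertical edge, $(\xi,p)$ and $(\eta,q)$ are interchanged.

Every isometry of $\Z^2$ extends to an affine symmetry of the standard net. These symmetries are generated by the \emph{shift} $(X+1,Y,Z+Y)$ and the maps $(-X,Y,-Z)$ and $(Y,X,Z)$. They permute the variables and the equations up to sign, so both make sense on $S_N$ away from the singular vertices.

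\section{Almost asymptotic maps}
\label{sec:almost}

\subsection{Corrugations}

Let $f$ be a smooth negatively curved immersion of a surface without boundary. We identify the normal lines of nearby contact elements by orthogonal projection. A continuous indefinite form $b$ is \emph{attainable} if there are a constant $C$ and a compact set with the following property. For every $\epsilon>0$ there are a smooth immersion $f'$ and a diffeomorphism $\psi$, equal to $f$ and to the identity outside that set, such that
\[
\operatorname{dist}(\psi,\mathrm{id})<\epsilon,\quad |d\psi^{\pm1}|\le C,\quad
\|f'\circ\psi-f\|_{C^1}<\epsilon,\quad |\II_{f'}-b|<\epsilon .
\]

Let $s$ be a linear function in a chart with $b^{-1}(ds,ds)\ne0$. Decompose
\[
b=b_\perp+b_\parallel,\qquad b_\parallel=\frac{ds^2}{b^{-1}(ds,ds)} .
\]
The kernel of $b_\perp$ is spanned by a vector field $W$ with $ds(W)=1$.

\begin{lemma}\label{lem:corr}
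Let $b$ be attainable, and let $t$ be a continuous function with values in $[0,\frac14]$ and compact support in the chart. Then $b-t\,b_\parallel$ is attainable.
\end{lemma}

\begin{proof}
We apply the following construction to the immersions $f'$ that attain $b$, with a smooth approximation of $\sqrt t$. To simplify notation, assume that $b=\II_f$ and that $\sqrt t$ is smooth. The function
\[
\theta(x,\tau)=\sqrt{1-t}+\sqrt{2t}\,\cos\tau
\]
is positive. Over a period in $\tau$, the mean of $\theta$ is $\sqrt{1-t}$ and the mean of $\theta^2$ is $1$. So there is a normal field $A(x,\tau)$, periodic with mean zero in $\tau$, such that $A_{\tau\tau}\,ds^2=(\theta^2-1)b_\parallel$. Using unit vectors in $\R^4$ for $f$, and the chart for $\chi$, put
\[
\tilde f=f+\lambda^{-2}A(x,\lambda s),\qquad
\chi(x)=x+\lambda^{-1}\sqrt{\tfrac{2t}{1-t}}\,\sin(\lambda s)\,W .
\]
As $\lambda\to\infty$, we have $\tilde f\to f$ in $C^1$ and $\chi\to\mathrm{id}$ uniformly. With $\theta$ evaluated at $\tau=\lambda s$,
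\[
\II_{\tilde f}=b_\perp+\theta^2b_\parallel+o(1),\qquad
d\chi=\mathrm{id}+\Bigl(\frac{\theta}{\sqrt{1-t}}-1\Bigr)W\otimes ds+o(1).
\]
Hence $\chi$ is a compactly supported local diffeomorphism of the chart, and so a diffeomorphism. The norms of $d\chi^{\pm1}$ are bounded in terms of $|W|\,|ds|$. Finally,
\[
\chi^*\bigl(b_\perp+(1-t)b_\parallel\bigr)=\II_{\tilde f}+o(1),
\]
so $\tilde f\circ\chi^{-1}$ has the required second fundamental form.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $b_r$, $r\in[0,1]$, be a compactly supported homotopy of indefinite forms with $b_0=\II_f$. Then the product of $b_1$ with some positive continuous function is attainable.
\end{proposition}

\begin{proof}
The operation in Lemma~\ref{lem:corr} is homogeneous in $b$. It therefore acts on the classes $[b]$ of forms up to a factor, which form a two-dimensional manifold at each point. In a chart $(x,y)$, apply it three times, with $s=y$, $2x+y$, $2x-y$ and amounts $t_1,t_2,t_3$. At the form $dx^2-dy^2$, and modulo this form, the derivatives with respect to the $t_i$ at zero are
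\[
dx^2,\qquad -\tfrac13(5\,dx^2+4\,dx\,dy),\qquad -\tfrac13(5\,dx^2-4\,dx\,dy).
\]
The first two are independent, and the three satisfy a relation with the positive coefficients $\frac{10}3,1,1$.

Let $[b]$ and $c$ be classes near $[dx^2-dy^2]$. By the implicit function theorem, the three operations take $[b]$ to $c$ if $t_1,t_2$ are certain smooth functions of $([b],c,t_3)$. These functions vanish for $c=[b]$, $t_3=0$, and have positive derivatives in $t_3$. Put $t_3=C\operatorname{dist}([b],c)$ with $C$ large. In a small neighborhood of $[dx^2-dy^2]$, all $t_i$ are then continuous, lie in $[0,\frac14]$, and vanish where $c=[b]$.

So attainability up to a factor is preserved by any change that is compactly supported in a chart and stays within this neighborhood. Every indefinite form is close to a multiple of $dx^2-dy^2$ in suitable small charts. A subdivision of $[0,1]$ and partitions of unity therefore break the homotopy into finitely many such changes.
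\end{proof}

\subsection{Singular vertices}

Near a singular vertex we replace the surface by one that already is a hyperbolic net. This surface is not smooth along the edges, which explains the form of the next definition.

\begin{definition}[$\delta$-asymptotic map]\label{def:delta}
Let $0<\delta<1$. A map $f:S\to\RP^3$ that is locally a homeomorphism onto a $C^1$-surface is \emph{$\delta$-asymptotic} if the following holds for some $a\in(0,\frac18)$.
\begin{enumerate}[i)]
\item On each tile, $f$ is a smooth negatively curved immersion whose second fundamental form satisfies $|b_{11}|,|b_{22}|\le\delta|b_{12}|$.
\item In each corner at a singular vertex, $f|_{[0,2a]^2}$ is an asymptotic line parametrization of a hyperboloid patch.
\item The map $f$ is smooth across the sides of the tiles, except along short segments issuing from singular vertices, called \emph{seams}. Across a seam $\{v=0\}$, the derivative $f_v$ jumps by $j(u)f_u$, where $|j(u)|\le\delta$ for $u\ge a/2$.
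\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:delta}
Let $f$ be a compatible layout. For every $\delta$ there is a $\delta$-asymptotic map $f_1$ whose points and tangent planes are $\delta$-close to those of $f$. It is injective if $f$ is. If there are no singular vertices, then $|b_{12}|$ and the singular values of $df_1$ lie in an interval $[1/C,C]$ that does not depend on $\delta$.
\end{proposition}

\begin{proof}
Without singular vertices, cut off the homotopy beyond $\partial S$ and apply Proposition~\ref{prop:smooth}. In general, we first modify $f$ in a small disc $D$ around each singular vertex.

\emph{The surface.} Use polar coordinates $(\rho,\omega)$ at a monkey saddle of order $k$. Cutting off the remainder at a small radius changes the Hessian by $O(\rho^{k-1})$, while the eigenvalues of the main term are $\pm k(k-1)\rho^{k-2}$. So we may assume that the surface is the graph of $\rho^k\sin k\omega$ near the origin.

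Let $g_0=\sin\omega\,\sin(\frac\pi k-\omega)$ on $[0,\frac\pi k]$, extended by odd reflections, and let $g_t=(1-t)g_0+t\sin k\omega$. In the polar frame, the Hessian of $\rho^\nu g(\omega)$ is
\[
\rho^{\nu-2}\begin{pmatrix}\nu(\nu-1)g&(\nu-1)g'\\(\nu-1)g'&\nu g+g''\end{pmatrix}.
\]
Consider $g=g_t$ along the path of parameters $(\nu,t)$ from $(2,0)$ to $(2,1)$ to $(k,1)$. In the open sector we have $g>0$ and $\nu g+g''<0$, because
\[
2g_0+g_0''=-\cos(2\omega-\tfrac\pi k)-\cos\tfrac\pi k\qquad\text{and}\qquad \nu<k^2 .
\]
On the boundary of the sector, $g=0$ and $g'\ne0$. Thus the determinant is negative on every closed sector.

Now let $(\nu,t)$ run through this path slowly as a function of $\log\rho$, and let $A(\rho)$ satisfy $\rho A'=\nu A$, with $A=\rho^k$ at the outer end. The graph of $A\,g_t$ is a $C^1$-small modification of the surface, and it is negatively curved on each closed sector. It contains the $2k$ rays that bound the sectors. Near the origin it consists of $2k$ pieces of hyperbolic paraboloids.

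\emph{The parametrization.} Let $e_i$ be the unit vectors of the rays. On the square $[0,2a]^2$ in the $i$-th corner, let $f_0(u,v)$ be the point of the paraboloid over $c(u)e_i+c(v)e_{i+1}$. Here $c$ is small and smooth, $c(0)=0$, $c'>0$, and $2c'(0)\le\delta c'(u)$ for $u\ge a/2$. This parametrization is asymptotic, and
\[
|j(u)|=2\cos(\tfrac\pi k)\,c'(0)/c'(u).
\]
Continue $f_0$ along the rays until the surface is smooth. On both sides of a ray, choose $\partial_vf_0$ in the second asymptotic direction, with the same component normal to the ray. If that component is small, then $|j|\le\delta$.

Let $\Gamma\subset D$ be the union of the small squares and the seams, which we take to be of equal length. Since $\Gamma$ has a disc as a neighborhood, $f_0$ extends to a parametrization of the modified surface that is regular off the seams and equals $f$ outside $D$.

\emph{The homotopy.} The lift of $\vartheta(\II_{f_0})$, given outside $D$, extends to the punctured disc. On $\Gamma$ minus the vertex it is a constant multiple of $\pi$. Compose $f_0$ with a twist of $D$ that is the identity near $\partial D$ and rotates a smaller disc containing $\Gamma$ by one tile. In the course of this rotation the asymptotic directions turn through a right angle relative to the coordinate directions, so the constant changes by $\pm\pi$. After several twists it is zero.

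The homotopy defined by the lift is then stationary on $\Gamma$. If we cut it off in a sufficiently small neighborhood of $\Gamma$, its final form satisfies the inequalities in Definition~\ref{def:delta} with $\delta/2$. Apply Proposition~\ref{prop:smooth} on the complement of the sets $\Gamma$. Up to parametrization, all changes of the surface were $C^1$-small, so embeddedness is preserved.
\end{proof}

\section{Hyperbolic nets with prescribed layout}
\label{sec:nets}

An almost asymptotic map gives an approximate solution of \eqref{eq:EH}. Correcting it is not immediate. The linear part of $H$ is $\Delta(p+2\eta)$, whose sum along a lattice line telescopes, so errors accumulate along each line. We absorb them with the quadratic part of $H$.

Throughout, $N$ is large, and $2\le r<N/4$ is an integer. In each corner at a singular vertex, the vertices $(m,n)$ of $S_N$ with $m+n\le r$ are called \emph{fixed}. An edge or face is fixed if all its vertices are, and \emph{free} otherwise. \emph{All fields on vertices, edges and faces are required to vanish on the fixed ones.} Norms are maximum norms, and ``bounded'' means bounded independently of $S$, $N$ and $r$.

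\subsection{Linear and quadratic terms}

Replace $\phi$ by the variables
\[
J=(\zeta,p,q,w),\qquad \alpha=(\alpha_1,\alpha_2)=(p+2\eta,\ q+2\xi).
\]
We write $\Delta\alpha$ for $\Delta\alpha_1$ on horizontal edges and for $\Delta\alpha_2$ on vertical edges. This is the linear part of $H$. On horizontal and vertical edges, respectively, the linear part of $E$ is
\[
LJ=(\Delta\zeta-\bar p,\ \Delta q-\bar w),\qquad LJ=(\Delta\zeta-\bar q,\ \Delta p-\bar w).
\]
For pairs $(h,h')$ of sequences on $\{0,\dots,N\}$, let $d(h,h')=\Delta h-\overline{h'}$. On a tile, regard $J$ as an element of the tensor square of this space, so that $(\zeta,p,q,w)$ corresponds to $(h\otimes h,\,h'\otimes h,\,h\otimes h',\,h'\otimes h')$. Then $L=(d\otimes1,\,1\otimes d)$. The operator
\[
\partial(e_1,e_2)=(1\otimes d)e_1-(d\otimes1)e_2
\]
assigns one number to each face and satisfies $\partial L=0$.

\begin{lemma}\label{lem:linear}
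There are bounded linear operators $R_1,R_2$ such that $\partial R_2=1$, and $LR_1e=e$ whenever $\partial e=0$.
\end{lemma}

\begin{proof}
We first define a right inverse $R$ of $d$. It takes the indicator of an edge $(m,m+1)$ in the left half of $[0,N]$ to the pair $(\frac12,-1)$ placed at $m+1$. For an edge in the right half, it gives the pair $(-\frac12,-1)$ placed at $m$. For a middle edge, take the mean of the two. Then $dR=1$, the image of $R$ vanishes at $0$ and $N$, and $R$ commutes with reversal of the interval. On each tile put
\[
R_1(e_1,e_2)=(R\otimes1)e_1+\bigl((1-Rd)\otimes R\bigr)e_2,\qquad
R_2s=\bigl((1\otimes R)s,\ 0\bigr).
\]
Then $\partial R_2=1$ and $LR_1e=\bigl(e_1,\ e_2+(R\otimes1)\partial e\bigr)$.

On a side of the tile, $R_2s$ vanishes, and $R_1e$ is obtained by applying $R$ to the restriction of $e$ to that side. So the definitions on different tiles agree. Near a corner, the value at a vertex or edge depends only on data in the rectangle that it spans with the corner. Hence the operators respect the fixed part.
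\end{proof}

If $\alpha=0$, the quadratic part of $H$ is $-B(J,J)$. Here $B$ is the symmetric bilinear map with $B(J,J)=\frac12\bar w\,\Delta p$ on horizontal edges and $B(J,J)=\frac12\bar w\,\Delta q$ on vertical edges.

\begin{lemma}\label{lem:quadratic}
There are bounded fields $F$ and $\alpha^0$, and a bounded linear map $z\mapsto(G(z),\alpha(z))$ defined on all edge fields $z$, such that
\[
LF=LG(z)=0,\qquad \Delta\alpha^0=B(F,F),\qquad \Delta\alpha(z)-2B\bigl(F,G(z)\bigr)=z .
\]
\end{lemma}

\begin{proof}
Let $\beta_i$ be the pair of sequences on $\Z$ with the values $(1,2)$ at $i+1$ and $(1,-2)$ at $i+2$, and zero elsewhere. These are the values and derivatives of a quadratic B-spline, and $d\beta_i=0$. The fields
\[
F_*=\beta_0\otimes\beta_0,\qquad G_*=\beta_2\otimes\beta_1
\]
are annihilated by $L$ and supported in the interior of the \emph{box} $[0,5]\times[0,4]$.

Along each row, $w$ and $p$ of $F_*$ are multiples of one sequence $h'$, and $\sum\overline{h'}\Delta h'=0$. The same holds for $w$ and $q$ along each column. Therefore $B(F_*,F_*)=\Delta\alpha_*$ for some $\alpha_*$ supported in the interior of the box.

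Only one edge meets the supports of both $F_*$ and $G_*$, namely the central edge from $(2,2)$ to $(3,2)$. The field $F_*$ has $(p,w)=(-2,4)$ at its left end, and $G_*$ has $(p,w)=(2,4)$ at its right end. Thus
\begin{equation}\label{eq:control}
2B(F_*,G_*)=4\ \text{ on the central edge, and }0\text{ on all other edges.}
\end{equation}

Remove the fixed edges from the lattice lines of the tiles, counting common sides once. Cut what remains into \emph{pieces} of between $\ell$ and $2\ell$ edges. If $\ell$ is a large absolute constant, one can mark an edge in each piece so that the boxes with these central edges are disjoint and avoid the fixed vertices and the corners of the tiles. This is shown in Appendix~\ref{app}. Parts of boxes beyond $\partial S$ are ignored.

Let $F$ and $\alpha^0$ be the sums of the copies of $F_*$ and $\alpha_*$ in all boxes. Let $G(z)$ be the sum of the copies of $G_*$, each multiplied by $-\frac14$ times the sum of $z$ over its piece. By \eqref{eq:control}, the field $z+2B(F,G(z))$ has sum zero over every piece. Its partial sums along the pieces define $\alpha(z)$. All bounds depend only on $\ell$.
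\end{proof}

\subsection{Solving the edge equations}

Suppose that each vertex of a free face has its own frame. We understand that the frame changes by the corresponding symmetry of the standard net when the lattice axes at the vertex are relabeled. The element at the vertex is described by its coordinates $\phi$ in this frame, with $(m,n)=(0,0)$.

\begin{proposition}\label{prop:lattice}
For every $\kappa>0$ there is $\delta>0$, independent of $S$, $N$ and $r$, with the following property. Suppose that along every edge of a free face the change of frame is $\delta$-close to the shift. Suppose also that, if this edge is fixed, the elements $\phi=0$ at its ends are joined. Then there is a field $\phi$ with $\|\phi\|\le\kappa$ whose elements are joined along all edges of free faces.
\end{proposition}

\begin{proof}
Write the equations of each edge in the frame of one of its ends. As functions of $\phi$, the resulting $E$ and $H$ differ from \eqref{eq:EH} by $O(\delta)$ in $C^1$.

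We first show that one equation per face is redundant. Precisely, for every $c>0$,
\begin{equation}\label{eq:redundant}
\|\partial E\|\le c\,(\|E\|+\|H\|)\qquad\text{if $\|\phi\|$ and $\delta$ are small.}
\end{equation}
Consider one free face. It carries twelve equations in $24$ variables, with the changes of frame as parameters. At the standard configuration their differential has rank eleven, and its cokernel is spanned by $\partial$. Eleven independent combinations of the equations define a manifold of codimension eleven. By Lemma~\ref{lem:face}, the zero set of all twelve is a manifold of the same codimension, so the two coincide near the standard configuration. Hence, for given parameters, the distance of $\phi$ from the zero set is $O(|E|+|H|)$. The function $\partial E$ vanishes on the zero set, and its differential in $\phi$ vanishes at the standard configuration. This proves \eqref{eq:redundant}.

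Let $\Pi=1-R_2\partial$, a bounded projection onto $\ker\partial$. For $y\in\ker\partial$, an edge field $z$ and a small number $\tau>0$, put
\[
J=\tau\bigl(F+G(z)\bigr)+\tau^2R_1y,\qquad \alpha=\tau^2\bigl(\alpha^0+\alpha(z)\bigr).
\]
Let $E_2(J)$ be the quadratic part of $E$ in \eqref{eq:EH} at $\alpha=0$. Lemmas~\ref{lem:linear} and~\ref{lem:quadratic} give
\[
\tau^{-2}(\Pi E,\,H)=\Phi(y,z)+O(\tau+\delta\tau^{-2})
\]
in $C^1$ on bounded sets, where
\[
\Phi(y,z)=\Bigl(y+\Pi E_2\bigl(F+G(z)\bigr),\ \ z-B\bigl(G(z),G(z)\bigr)\Bigr).
\]
The map $\Phi$ vanishes at the bounded point $(-\Pi E_2(F),0)$. Its differential there is bounded and triangular with the identity on the diagonal, so it has a bounded inverse. The second derivative of $\Phi$ is bounded as well.

By the contraction principle, $(\Pi E,H)$ has a zero nearby if first $\tau$ and then $\delta$ is chosen small. All constants are absolute, and $\|\phi\|=O(\tau)$. At this zero, $H=0$ and $E=R_2\partial E$. Now \eqref{eq:redundant} with $c\,\|R_2\|<1$ gives $E=0$.
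\end{proof}

\begin{proposition}\label{prop:nets}
For every $\kappa>0$ there is $\delta>0$ such that every $\delta$-asymptotic map $f$ is the uniform limit, together with its tangent planes, of hyperbolic nets $h_N$ on $S_N$. For all large $N$ they satisfy
\[
|dh_N(e)-df(e)|\le\kappa\,|df(e)|\quad\text{for all vectors }e,\qquad
|\II_{h_N}-\II_f|\le\kappa\,|b_{12}|,
\]
and they are injective if $f$ is.
\end{proposition}

\begin{proof}
We may assume that $\kappa$ is small. Represent $f$ locally by unit vectors in $\R^4$. At a vertex of $S_N$, use the frame in which $(X,Y,Z)$ is the point $[e_0+Xe_1+Ye_2+Ze_3]$, where
\[
(e_0,e_1,e_2,e_3)=(f,\ N^{-1}f_u,\ N^{-1}f_v,\ N^{-2}f_{uv}).
\]
Put $\gamma=b_{11}/b_{12}$. Up to errors $O(1/N)$ in this basis,
\[
N^{-1}\partial_u(e_0,e_1,e_2,e_3)=(e_1,\ \gamma e_3,\ e_3,\ 0).
\]
So, up to $O(1/N)$, the change of frame along a horizontal edge is
\[
(X,Y,Z)\mapsto(X+1,\ Y,\ Z+Y+\gamma X+\tfrac12\gamma).
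\]
This is $O(\delta)$-close to the shift, and the same holds for vertical edges.

Take $r=\lfloor aN\rfloor$. Free faces meet a seam only where $u\ge a/2$. There the frames from the two sides differ by $O(\delta)+O(1/N)$, and we use either one. At a fixed vertex, $\phi=0$ is the element of $f$. Fixed edges are mapped to rulings, so their elements are joined. Thus Proposition~\ref{prop:lattice} applies.

On free faces take the patches of Lemma~\ref{lem:face}, and on fixed faces keep the patches of $f$. They are tangent along the edges by Lemma~\ref{lem:edge}. Around a vertex of a free face they form a graph close to the standard net, and around the other vertices they form the surface $f$.

In the frame of one of its vertices, each patch is $C^2$-close to the graph $Z=XY$, and so is $f$. Parametrize the edges with constant speed and extend by transfinite interpolation in $(X,Y)$. This defines $h_N$. In the frame, both $h_N$ and $f$ are $C^1$-close to $(m,n)\mapsto(m,n,mn)$. Undoing the scaling gives the convergence and the two estimates.

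Finally, let $f$ be injective. Project $h_N$ along a fixed transverse line field to the slightly extended surface $f$. Read in the parameter domain, the projections are local homeomorphisms that converge to the inclusion of $S$. They are injective on discs of a fixed radius: away from the seams their differentials are close to the identity, and near the seams, which lie in the interior of $S$, they have degree one. Hence they are injective for large $N$.
\end{proof}

\subsection{Limits of hyperbolic nets}

We say that hyperbolic nets $h_N$ on $S_N$, defined for all large $N$, \emph{approximate} a layout $f$ if their points and tangent planes converge uniformly to those of $f$.

\begin{theorem}\label{thm:main}
A layout can be approximated by hyperbolic nets if and only if it is compatible. In this case the nets can be chosen embedded if the layout is. If there are no singular vertices, one can also achieve that, for some constant $C$, all edge lengths lie in $[1/(CN),C/N]$, all angles of faces lie in $[1/C,\pi-1/C]$, and the absolute values of all principal curvatures lie in $[1/C,C]$.
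\end{theorem}

\begin{proof}
For a compatible layout, combine Propositions~\ref{prop:delta} and~\ref{prop:nets}, and let $\delta$ tend to zero sufficiently slowly as $N\to\infty$.

Conversely, let $h_N$ approximate $f$. Let $\Lambda$ be a graph in the interior of $S$ onto which the complement of the singular vertices deformation retracts. For $x$ near $\Lambda$, use the central projection to the tangent space at $f(x)$ as a chart, with the tangent plane of $f$ as horizontal plane. For $y$ near $x$, let $\Psi_x(y)$ be the horizontal position of $h_N(y)$, and let $\Theta_x(y)$ be the slope of the tangent plane there.

The corresponding maps for $f$ are diffeomorphisms on discs of a uniform radius, and $\Psi_x,\Theta_x$ are uniformly close to them. On the closed faces, the Jacobian of $\Psi_x$ has one and the same sign, because $\Psi_x$ is a local homeomorphism. The Jacobian of $\Theta_x$ has the opposite sign, because $K<0$. So, for each map, all local degrees are non-zero and of equal sign, while the total degree is $\pm1$. Therefore, for large $N$, both maps are injective on discs of a radius $\rho_0$ that does not depend on $N$. Fix such an $N$, and perturb $\Lambda$ so that it avoids the vertices of $S_N$ and is transverse to the edges.

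For $0<\rho\le\rho_0$, the loops
\[
e\mapsto\Psi_x(x+\rho e)-\Psi_x(x),\qquad e\mapsto\Theta_x(x+\rho e)-\Theta_x(x),\qquad |e|=1,
\]
avoid the origin. For $\rho=\rho_0$ they are homotopic, as families over $\Lambda$, to the differentials of the maps for $f$. For small $\rho$ they are homotopic to $d\Psi_x$ and $d\Theta_x$, with the jumps at edges filled by linear interpolation. The interpolated maps are invertible, since the one-sided differentials agree along the edge and have determinants of equal sign. Now $\mathrm{GL}_2(\R)$ is homotopy equivalent to the space of loops in $\R^2\setminus\{0\}$ with winding number $\pm1$. It follows that the bilinear form $\langle d\Theta_x,d\Psi_x\rangle$ is homotopic over $\Lambda$ to $\II_f$ through forms of negative determinant. Their symmetric parts are indefinite.

On each face, this form is a multiple of $\II_{h_N}$. On the boundary of the face, and throughout the interpolations, the direction of the edge is a null direction. There $b_{12}\neq0$, so $\vartheta$ has a continuous lift with values in $(-\frac\pi2,\frac\pi2)$. This lift extends over each face. Hence $\vartheta(\II_f)$ lifts over $\Lambda$, and $f$ is compatible.
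\end{proof}

For example, a negatively curved rectangle parametrized along its curvature lines is a limit of A-nets with uniformly shaped faces. The next theorem shows that this is possible only because the Gaussian curvature of the nets fails to converge.

\begin{theorem}\label{thm:rigid}
For a layout $f$ without singular vertices, the following are equivalent.
\begin{enumerate}[i)]
\item $f$ is an asymptotic line parametrization.
\item $f$ is approximated by hyperbolic nets whose first derivatives and second fundamental forms converge uniformly to those of $f$.
\item $f$ is approximated by hyperbolic nets with edge lengths $O(1/N)$ whose curvatures $K$ converge uniformly to some continuous function.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:nets} with $\kappa\to0$ shows that i) implies ii), which clearly implies iii).

Assume iii), and work in a frame in which a piece of $f$ is a graph. The ratio $\sigma^2/|K|$ is a smooth positive function of $(X,Y,Z,P,Q)$, so the weights converge uniformly to a continuous function $\sigma$. The sign in \eqref{eq:edge} is constant along a lattice line, since two consecutive edges both have the sign opposite to that of an edge crossing between them.

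Approximate a short parameter curve of $f$ by lattice lines, pass to a subsequence with a fixed sign, and sum \eqref{eq:edge} along these lines. The polygons converge uniformly and have bounded Lipschitz constants. In the limit we obtain $(dP,dQ)=\pm\sigma\,(-dY,dX)$ along the parameter curve. So $dP\,dX+dQ\,dY=0$, and the curve is asymptotic.
\end{proof}

\paragraph{Unparametrized surfaces.}
To approximate a given surface, it remains to find one compatible layout on it.

\begin{corollary}\label{cor:surfaces}
Each of the following immersed surfaces $M$ is a uniform limit of hyperbolic nets, together with its tangent planes. The nets are embedded if $M$ is.
\begin{enumerate}[i)]
\item Every compact connected surface with non-empty boundary that has $K<0$ except at finitely many interior monkey saddles. This includes every compact connected negatively curved surface in $\R^3$.
\item Every negatively curved torus in $\RP^3$ or $S^3$ whose asymptotic directions are homotopic to constant directions on $\R^2/\Z^2$.
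\item Every closed orientable minimal surface of positive genus in $S^3$.
\end{enumerate}
In ii) and iii) the nets are closed.
\end{corollary}

\begin{proof}
\emph{i)} The surface is a regular neighborhood of a graph whose vertices include the monkey saddles. For each vertex take a finely subdivided star of $2k$ squares, with $k=2$ at ordinary points, and map it to a neighborhood of that vertex. Along a small loop around the vertex, both the coordinate directions and the asymptotic directions turn by $-k\pi$ relative to the loop. So $\vartheta$ lifts on the punctured star.

For each edge of the graph attach a band, consisting of a chain of tiles, in the way prescribed by $M$. One additional left or right turn in the chain changes the increment of $\vartheta$ along the band by $\pm\pi$. So the chains can be chosen such that the lifts match. We obtain a compatible layout. After an isotopy, its image contains $M$ and lies in an arbitrarily small extension of $M$.

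\emph{ii)} A constant indefinite form is homotopic to $du\,dv$.

\emph{iii)} The Hopf differential of $M$ is holomorphic \cite{La}. Its natural coordinates, suitably rotated, are asymptotic. They define a flat metric with transition maps $x\mapsto\pm x+c$ and with cone angle $k\pi$ at each monkey saddle of order $k$. For a torus, apply ii). Otherwise, triangulate by straight segments between the cone points. The edge vectors are subject only to linear relations with integer coefficients, so they can be perturbed to rational vectors. After scaling, the perturbed surface is tiled by unit squares, with the cone points as singular vertices. Up to this scaling, the piecewise affine map to $M$ has differential close to the identity. Smoothing it away from the cone points gives a compatible layout.

In each case, Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{remark}
Applied to Lawson's embedded minimal surfaces \cite{La}, the corollary gives closed embedded hyperbolic nets of every positive genus in $S^3$.
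\end{remark}

\appendix
\section{}\label{app}

We choose the marked edges used in Lemma~\ref{lem:quadratic}. In each piece, choose independently and uniformly an edge at distance at least $10$ from both ends. Its box lies in one tile, or in two tiles adjacent along a side. It avoids their corners and the fixed triangles.

For each pair of pieces, consider the event that their boxes meet. The box of a given piece can meet the boxes of only $O(1)$ parallel pieces, each with probability $O(1/\ell)$. It can meet the boxes of only $O(\ell)$ perpendicular pieces, each with probability $O(1/\ell^2)$, since both marked edges then have to be close to the crossing. So the events that involve a given piece have total probability $O(1/\ell)$. Each event is independent of the family of all events that involve neither of its two pieces.

We use the following form of the Lov\'asz local lemma. Suppose that, for each event in a finite family, the probabilities of this event and of the events on which it depends sum to at most $\frac14$. Then, with positive probability, none of the events occurs. This is \cite[Lemma~5.1.1]{AS}, with each weight equal to twice the probability of the event. Its hypothesis holds when $\ell$ is a large absolute constant, so the boxes can be chosen disjoint.

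\begin{thebibliography}{BMS02}

\bibitem[AS16]{AS} N.~Alon and J.~H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem[BMS02]{BMS} A.~I. Bobenko, D.~Matthes, and Yu.~B. Suris, \emph{Nonlinear hyperbolic equations in surface theory: integrable discretizations and approximation results}, arXiv:math/0208042.

\bibitem[BS08]{BS} A.~I. Bobenko and Yu.~B. Suris, \emph{Discrete differential geometry. Integrable structure}, Graduate Studies in Mathematics 98, AMS, 2008.

\bibitem[Cor07]{Co} J.-M. Coron, \emph{Control and nonlinearity}, Mathematical Surveys and Monographs 136, AMS, 2007.

\bibitem[Gro86]{Gr} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[HR14]{HR} E.~Huhnen-Venedey and T.~R\"orig, \emph{Discretization of asymptotic line parametrizations using hyperboloid surface patches}, Geom. Dedicata \textbf{168} (2014); arXiv:1112.3508.

\bibitem[HS13]{HS} E.~Huhnen-Venedey and W.~K. Schief, \emph{On Weingarten transformations of hyperbolic nets}, arXiv:1305.4783.

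\bibitem[KP13]{KP} F.~K\"aferb\"ock and H.~Pottmann, \emph{Smooth surfaces from bilinear patches: discrete affine minimal surfaces}, Comput. Aided Geom. Design \textbf{30} (2013), 476--489.

\bibitem[Law70]{La} H.~B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. \textbf{92} (1970), 335--374.

\bibitem[MS18]{MS} A.~McCarthy and W.~K. Schief, \emph{Discrete projective minimal surfaces}, arXiv:1801.08428.

\bibitem[Nas54]{Na} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem[Sau37]{Sa} R.~Sauer, \emph{Projektive Liniengeometrie}, de Gruyter, 1937.

\bibitem[SS18]{SS} W.~K. Schief and A.~Szereszewski, \emph{Surface theory in discrete projective differential geometry. I. A canonical frame and an integrable discrete Demoulin system}, arXiv:1801.08339.

\bibitem[SWP14]{SWP} L.~Shi, J.~Wang, and H.~Pottmann, \emph{Smooth surfaces from rational bilinear patches}, Comput. Aided Geom. Design \textbf{31} (2014), 1--12.

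\bibitem[VC22]{VC} A.~R. de Vargas and M.~Craizer, \emph{Discrete asymptotic nets with constant affine mean curvature}, arXiv:2212.14868.

\end{thebibliography}

\end{document}
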